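\documentclass{article}

\usepackage{amsmath,amssymb}
\def\qed{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{No fixed number of fiber-sums suffices to stabilize Lefschetz fibrations over the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lefschetz fibrations with the same invariants become isomorphic after enough fiber-sums with a universal fibration. We show that, over the disk, the number of fiber-sums needed is unbounded in every genus $g\geq 1$. For each even $n\geq 10$ we construct two stably isomorphic fibrations with $n$ singular fibers which stay non-isomorphic after fiber-sum with any fibration having fewer than $n-16$ singular fibers. For chiral irreducible fibrations of genus one or two, linear growth is the worst that can occur.
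\end{abstract}

\section{Introduction}

The stable classification of Lefschetz fibrations under fiber-sum was obtained in genus two by Auroux \cite{Au03}, and in higher genus by Auroux \cite{Au05}, following work of Kharlamov and Kulikov \cite{KK} on braids. Section~4 of \cite{Au05} treats factorizations of an arbitrary mapping class, that is, fibrations over the disk. Kamada \cite{Kam} introduced charts for genus-two fibrations, admitted negative singular fibers, and bounded the number of fiber-sums by a linear function of the numbers of singular fibers. Charts were later used in higher genus \cite{EK, EHKT}.

These results leave open whether many fiber-sums are ever needed. Non-isomorphic fibrations with the same numerical invariants are usually told apart by their monodromy groups or by the homology of their total spaces (see for example \cite{OS, Au15, LS}), and one fiber-sum with a universal fibration erases that information.

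Here we prove that over the disk no fixed number of fiber-sums is enough, in any genus. The fibration that is added may have to be about as large as the fibrations being compared. The proof uses a chart whose edges come from the geometry of the curve graph. It needs non-trivial monodromy along the boundary, and it does not settle the corresponding question over $S^2$.

\section{Lefschetz fibrations}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 1$, and $MC$ its mapping class group. The center $Z$ of $MC$ has order two if $g\leq 2$ and is trivial otherwise.

We use the terminology of \cite{Kam}. A Lefschetz fibration with general fiber $\Sigma$ may have singular fibers of positive and of negative type, and its vanishing cycles are essential. It is {\it chiral} if all singular fibers are positive, and {\it irreducible} if all vanishing cycles are non-separating. The base is $S^2$ or a disk $D$, and the monodromy along $\partial D$ is arbitrary. An isomorphism of fibrations is a pair of orientation-preserving diffeomorphisms, of the total spaces and of the bases, commuting with the projections. It need not be the identity on the boundary.

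A {\it system} is a sequence $V=(t_1,\dots,t_N)$ of positive or negative Dehn twists along essential loops. We put $|V|=N$ and $[V]=t_1\cdots t_N$, and we denote concatenation by $VV'$. We write $V\sim V'$ if $V$ and $V'$ are related by {\it Hurwitz moves}, which replace adjacent entries $(s,t)$ by $(sts^{-1},s)$ or conversely. The following facts are standard (cf. \cite{Kas, Mat, Au05}).
\begin{itemize}
\item A fibration over $D$ and a Hurwitz arc system determine a system, called a {\it Hurwitz system} of the fibration. Hurwitz moves correspond to changes of the arc system. Two fibrations over $D$ are isomorphic if and only if their Hurwitz systems are related by Hurwitz moves and a simultaneous conjugation.
\item Let $f$ be a fibration over $D$ and $h$ a fibration over $S^2$, with Hurwitz systems $W$ and $V$. Then $[V]=1$, and the fiber-sum $f\#h$ has Hurwitz system $WV$. A change of the gluing conjugates $V$.
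\item If $[V]=1$, then $WV\sim VW$. For any $W$, the conjugate of $W$ by $[W]$ is equivalent to $W$.
\end{itemize}

We call a fibration over $S^2$ {\it full} if it is chiral and its monodromy representation is onto $MC$. We write $mh$ for the fiber-sum of $m$ copies of $h$.

\begin{lemma}[{\cite[Lemma 6]{Au05}}]\label{lem:full}
Let $U$ be a Hurwitz system of a full fibration. Then every conjugate of a cyclic permutation of $U$ is equivalent to $U$.
\end{lemma}

In particular the gluing does not matter in a fiber-sum with a full fibration. Let $t$ be a positive twist along a non-separating loop. A {\it complement} of $t$ is a system $C$ such that $(t)C$ is a conjugate of a cyclic permutation of $U$. Complements exist, because $U$ has an entry conjugate to $t$. They satisfy $[C]=t^{-1}$ and $(t)C\sim C(t)\sim U$.

\section{Main result}

Let $x$ and $y$ be the positive Dehn twists along two loops that meet transversely in one point. Let $q\geq 3$ and $u_1,\dots,u_q\in MC$. For $\ell\in MC$ put
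$$\Psi(\ell)=u_1\,\ell\,u_2\,\ell\cdots\ell\,u_q .$$
Define $\ell_1,\dots,\ell_6$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$i$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$\ell_i$ & $1$ & $y^{-1}$ & $y^{-1}x$ & $1$ & $x$ & $y^{-1}x$\\ \hline
\end{tabular}
\end{center}
Put $F_i=\Psi(\ell_i)$ for odd $i$, and $F_i=x\,\Psi(\ell_i)^{-1}x$ for even $i$. Let $\Phi_0=1$, $\Phi_i=F_1\cdots F_i$ and $\varphi=\Phi_6$.

The element $\Psi(\ell)\,x\,\Psi(\ell')^{-1}$ is a product of one conjugate of $x$ and $q-1$ conjugates of $\ell\ell'^{-1}$. To see this, work outward from the middle letter, using $\ell s\ell'^{-1}=(\ell s\ell^{-1})(\ell\ell'^{-1})$. In the same way, $\Psi(\ell)^{-1}x\,\Psi(\ell')$ is a product of one conjugate of $x$ and $q-1$ conjugates of $\ell^{-1}\ell'$. We have
$$\ell_1\ell_2^{-1}=\ell_5\ell_6^{-1}=y,\qquad \ell_2^{-1}\ell_3=\ell_4^{-1}\ell_5=x,\qquad \ell_1=\ell_4,\qquad \ell_3=\ell_6 .$$
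Thus each of $F_1F_2$, $F_2F_3$, $F_4F_5$ and $F_5F_6$ is written as a product of $q+1$ conjugates of $x$ or $y$. Each of $F_1F_4$ and $F_3F_6$ is a product of two conjugates of $x$.

\begin{definition}\label{def:pair}{\rm
Let $W$ and $W'$ be the systems obtained by writing out the three bracketed factors in
\begin{eqnarray}
\varphi&=&\bigl(F_1\,F_2F_3\,F_1^{-1}\bigr)\,\bigl(F_1F_4\bigr)\,\bigl(F_5F_6\bigr),\label{eq:W}\\
\varphi&=&\bigl(F_1F_2\bigr)\,\bigl(F_3\,F_4F_5\,F_3^{-1}\bigr)\,\bigl(F_3F_6\bigr),\label{eq:Wp}
\end{eqnarray}
respectively. Let $f$ and $f'$ be the fibrations over $D$ with these Hurwitz systems.
}\end{definition}

Both $f$ and $f'$ are chiral and irreducible. They have the same boundary monodromy $\varphi$, and each has $n=2q+4$ singular fibers.

\begin{theorem}\label{thm:main}
Let $g\geq 1$, and let $n=2q+4\geq 10$. For a suitable choice of $u_1,\dots,u_q$, the genus-$g$ fibrations $f$ and $f'$ have the following properties.
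\begin{itemize}
\item[{\rm (1)}] Let $h$ and $h'$ be Lefschetz fibrations over $S^2$, not necessarily chiral or irreducible. If $f\#h\cong f'\#h'$ for some choice of the gluings, then $h$ has at least $n-16$ singular fibers.
\item[{\rm (2)}] If $h$ is full, then $f\#nh\cong f'\#nh$.
\end{itemize}
\end{theorem}

So if $h$ is full and has $k$ singular fibers, the least $m$ with $f\#mh\cong f'\#mh$ satisfies
$$(n-16)/k\leq m\leq n .$$
In particular, there is no genus in which a single fibration over $S^2$ makes all stably isomorphic pairs over $D$ isomorphic.

In low genus the upper bound holds for every pair. For $g=1$ let $h_1$ be the fibration with Hurwitz system $(x,y)^6$. For $g=2$ let $h_2$ be the fibration with Hurwitz system $(\zeta_1,\dots,\zeta_5,\zeta_5,\dots,\zeta_1)^2$, where $\zeta_1,\dots,\zeta_5$ are the standard generators. This is the basic fibration $f_0$ of \cite{Kam}. Both $h_1$ and $h_2$ are full.

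\begin{corollary}\label{cor:growth}
For $g=1,2$, let $m_g(n)$ be the least $m$ with the following property: any two chiral irreducible genus-$g$ fibrations over $D$, with $n$ singular fibers and the same boundary monodromy, become isomorphic after fiber-sum with $mh_g$. Then, for even $n\geq 10$,
$$\frac{n-16}{12}\leq m_1(n)\leq n,\qquad \frac{n-16}{20}\leq m_2(n)\leq n .$$
\end{corollary}

\begin{remark}{\rm
Fix a full fibration $h$ and let $n$ grow. The fibrations $f\#h$ and $f'\#h$ have surjective monodromy. Their total spaces are simply connected and have the same boundary and Euler characteristic. By Theorem~\ref{thm:main}~(2) and additivity, they also have the same signature. Yet the number of further fiber-sums that they need is linear in $n$. We know of no earlier pair, over any base, for which one fiber-sum with a full fibration was shown to be insufficient.

The lower bound is proved by following a path from one description of a fibration to the other and finding a stage that needs many critical values. This strategy is modeled on the lower bound of Hass, Thompson and Thurston \cite{HTT} for stabilizations of Heegaard splittings. Pairing the letters of a word by disjoint arcs is a classical method for free groups \cite{Cul}. What makes such arcs available in $MC$ is the exact tripod property of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, which has predecessors in \cite{RS, HO}. The upper bounds use complements in the manner of \cite{Au05}.
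}\end{remark}

\section{Chart description by walls}\label{sect:chart}

In this section and the next we work in $G=MC/Z$. We put
$$M=300q,\qquad R=qM .$$

Let ${\cal C}$ be the curve graph of $\Sigma$, which is the Farey graph if $g=1$. It is connected and Gromov hyperbolic \cite{MM}. The group $G$ acts faithfully on it, and pseudo-Anosov classes (Anosov classes if $g=1$) are loxodromic and weakly properly discontinuous \cite{BF}. A finite normal subgroup of $G$ commutes with a power of each Dehn twist, so it fixes every vertex and is trivial.

By \cite[Section 6.2]{DGO} (see also \cite[Section 5]{AMS}), there are therefore loxodromic elements $\eta_1,\dots,\eta_R\in G$ with the following two properties. Each $\langle\eta_j\rangle$ is a maximal virtually cyclic subgroup. For $i\neq j$, no non-trivial power of $\eta_i$ is conjugate to a power of $\eta_j$.

Fix a vertex $o$ of ${\cal C}$ and put $A_j=\langle\eta_j\rangle o$. A {\it wall with label $j$} is a translate $\gamma A_j$ with $\gamma\in G$. Its stabilizer is $\gamma\langle\eta_j\rangle\gamma^{-1}$. Hence $xA_j\neq A_j$, and
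\begin{equation}\label{eq:rigid}
\mbox{only the identity of $G$ preserves two walls with different labels.}
\end{equation}

Let ${\bf Y}$ be the family consisting of all walls and all single vertices of ${\cal C}$. Its members are uniformly quasi-convex. By weak proper discontinuity, the nearest point projection of one member to another has uniformly bounded diameter. So ${\bf Y}$ satisfies the projection axioms of \cite{BBF}.

By \cite[Theorem 4.1]{BBFS}, we obtain a constant $\theta$ and $G$-invariant numbers $d_Y(X,X')$, for walls $Y$ and $X,X'\in{\bf Y}\setminus\{Y\}$. They differ by at most $\theta$ from the diameter of the union of the projections of $X$ and $X'$ to $Y$, and they satisfy the following.
\begin{itemize}
\item[(P1)] $d_Y$ is symmetric, satisfies the triangle inequality, and $d_Y(X,X)\leq\theta$.
\item[(P2)] If $Y$ and $Y'$ are walls and $d_Y(X,Y')>\theta$, then $d_{Y'}(X,\cdot)=d_{Y'}(Y,\cdot)$.
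\item[(P3)] For given $X$ and $X'$, only finitely many walls $Y$ have $d_Y(X,X')>\theta$.
\end{itemize}
It is essential for us that (P2) is an exact equality.

Let $\Lambda$ be the finite set consisting of $1$, $x$, $y$, $y^{-1}x$ and their inverses. Let ${\cal X}$ be the finite set of all $\lambda o$ and $\lambda A_j$ with $\lambda\in\Lambda$. Projections are coarsely Lipschitz, so we can choose $K\geq 2\theta$ such that $d_Y(X,X')\leq K$ whenever $X$ and $X'$ are adjacent vertices or both belong to ${\cal X}$. After that, choose $L$ so large that
\begin{equation}\label{eq:L}
d_{A_j}(X,\eta_j^{\pm L}X')>K+2\theta\qquad\mbox{for all $j$ and all $X,X'\in{\cal X}\setminus\{A_j\}$.}
\end{equation}

We say that the labels $(k-1)M+1,\dots,kM$ have {\it level} $k$. The elements used in Theorem~\ref{thm:main} are any lifts to $MC$ of
$$u_k=\eta_{(k-1)M+1}^L\,\eta_{(k-1)M+2}^L\cdots\eta_{kM}^L\qquad(k=1,\dots,q).$$

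For vertices $a$ and $b$ of ${\cal C}$, let $w(a,b)$ be the finite set of walls $Y$ with $d_Y(a,b)>K$. It is empty if $a$ and $b$ are equal or adjacent. For distinct $Y,Y'\in w(a,b)$, write $Y<Y'$ if $d_Y(a,Y')>\theta$. The next two lemmas are essentially in \cite{BBFS}. We prove them in the form that we need.

\begin{lemma}\label{lem:order}
The relation $<$ is a total order on $w(a,b)$, and $w(b,a)$ has the opposite order. If $Y<Y'$ in $w(a,b)$, then the following hold.
\begin{itemize}
\item[{\rm (1)}] $d_{Y'}(Y,\cdot)=d_{Y'}(a,\cdot)$ and $d_Y(Y',\cdot)=d_Y(b,\cdot)$.
\item[{\rm (2)}] If $d_{Y'}(a,X)>\theta$, then $d_Y(X,\cdot)=d_Y(b,\cdot)$.
\end{itemize}
\end{lemma}

{\it Proof.} Suppose that $Y<Y'$. The first identity in (1) is (P2). It gives $d_{Y'}(b,Y)>\theta$, which says that $Y'<Y$ in $w(b,a)$ and implies the second identity by (P2). It also gives $d_{Y'}(a,Y)\leq\theta$, so $Y'<Y$ fails in $w(a,b)$.

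In (2) we have $d_{Y'}(X,Y)>\theta$ by (1), and hence $d_Y(X,\cdot)=d_Y(Y',\cdot)=d_Y(b,\cdot)$. Taking for $X$ a wall greater than $Y'$, we get transitivity.

Finally, if $Y<Y'$ fails, then $d_Y(b,Y')>K-\theta\geq\theta$. So $Y<Y'$ in $w(b,a)$, and $Y'<Y$ in $w(a,b)$. \qed

\vspace{0.3cm}

Let $a,b,c$ be vertices of ${\cal C}$. A wall is {\it exceptional} for $(a,b,c)$ if it belongs to exactly one, or to all three, of $w(a,b)$, $w(b,c)$ and $w(c,a)$.

\begin{lemma}\label{lem:tripod}
\begin{itemize}
\item[{\rm (1)}] The set $w(a,b)\cap w(a,c)$ is an initial segment of both $w(a,b)$ and $w(a,c)$, and the two orders agree on it.
\item[{\rm (2)}] At most two walls of $w(a,b)$ lie outside $w(a,c)\cup w(b,c)$.
\item[{\rm (3)}] At most seven walls are exceptional for $(a,b,c)$.
\end{itemize}
\end{lemma}

{\it Proof.} By Lemma~\ref{lem:order}~(2), if $Y<Y'$ in $w(a,b)$ and $d_{Y'}(a,c)>\theta$, then $Y\in w(a,c)$. This proves (1), since the definition of the order involves only $a$.

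Let $Y<Y'<Y''$ in $w(a,b)$. One of $d_{Y'}(a,c)$ and $d_{Y'}(b,c)$ exceeds $\theta$. In the first case $Y\in w(a,c)$, and in the second case $Y''\in w(b,c)$. This proves (2).

Suppose that two walls belong to all three sets. They have an order as seen from each of $a$, $b$ and $c$, and these three orders are pairwise opposite, which is impossible. So there are at most $3\cdot 2+1$ exceptional walls. \qed

\begin{lemma}\label{lem:word}
Let $\gamma=\lambda_0\kappa_1\lambda_1\cdots\kappa_r\lambda_r$, where $\lambda_s\in\Lambda$ and $\kappa_s=\eta_{j_s}^{\pm L}$. Suppose that, for $0<s<r$, either $j_s\neq j_{s+1}$ or $\lambda_s=x$. Put
$$Y_s=\lambda_0\kappa_1\cdots\kappa_{s-1}\lambda_{s-1}A_{j_s}.$$
Then $w(o,\gamma o)=\{Y_1<\dots<Y_r\}$, and $d_{Y_s}(o,\gamma o)>K+2\theta$ for all $s$.
\end{lemma}

{\it Proof.} Put $Y_0=o$ and $Y_{r+1}=\gamma o$. Consecutive terms are distinct. Each triple $(Y_{s-1},Y_s,Y_{s+1})$ is a translate of $(X,A_{j_s},\kappa_sX')$ with $X,X'\in{\cal X}$. So $d_{Y_s}(Y_{s-1},Y_{s+1})>K+2\theta$ by (\ref{eq:L}). Applying (P2) inductively from each end, we obtain
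$$d_{Y_s}(o,\cdot)=d_{Y_s}(Y_{s-1},\cdot),\qquad d_{Y_s}(\gamma o,\cdot)=d_{Y_s}(Y_{s+1},\cdot).$$
This gives the inequality, and shows that $Y_1<\dots<Y_r$ in $w(o,\gamma o)$.

Any other $Y\in w(o,\gamma o)$ would lie between $Y_s$ and $Y_{s+1}$ for some $s$ with $0\leq s\leq r$. Lemma~\ref{lem:order}~(1) would then give $d_Y(Y_s,Y_{s+1})=d_Y(o,\gamma o)>K$. This contradicts the choice of $K$, because $(Y_s,Y_{s+1})$ is a translate of a pair from ${\cal X}$. \qed

\vspace{0.3cm}

We now define the charts. Consider a Lefschetz fibration over $D$ whose set $\Delta$ of critical values has $N$ points. Take a base point $v_0\in\partial D$, and let $\rho:\pi_1(D\setminus\Delta,v_0)\to G$ be the monodromy. Assume that the monodromy along $\partial D$ is $\varphi$.

Choose points $v_1,\dots,v_5$ on $\partial D$ in this order, and put $v_6=v_0$. The arc from $v_{i-1}$ to $v_i$ is the $i$-th {\it side}. Lift the boundary loop to the universal cover of $D\setminus\Delta$, starting at the base point, and let $\tilde v_0,\dots,\tilde v_6$ be the lifts of the $v_i$ on it. We call this path the {\it base lift}.

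A {\it decorated triangulation} $\tau$ is a triangulation of $D$ whose vertices are the $v_i$, the points of $\Delta$, and at most one further interior point. A triangle may have identified vertices or edges. In the universal cover each vertex carries a vertex of ${\cal C}$, equivariantly with respect to $\rho$, subject to two rules.
\begin{itemize}
\item The vertex $\tilde v_i$ carries $\Phi_io$.
\item An ideal vertex over $\Delta$ is fixed by a meridian. It carries the loop along which the monodromy of this meridian twists.
\end{itemize}
The second rule is compatible with equivariance, because a Dehn twist fixes its loop. The decoration of one lift of the extra vertex is arbitrary. There are at most $2N+6$ triangles.

On a lifted edge whose ends carry $a$ and $b$, we mark one point for each wall of $w(a,b)$, in order and equivariantly. A label $j$ is {\it bad} for $\tau$ if some wall with label $j$ is exceptional for some lifted triangle. Otherwise it is {\it good}. Since labels are $G$-invariant, Lemma~\ref{lem:tripod}~(3) shows that the number of bad labels is at most
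$$\beta=7(2N+6).$$

Erase all marks with bad labels. In a lifted triangle, each wall that still occurs does so on exactly two edges, and we join these two marks by an arc. By Lemma~\ref{lem:tripod}~(1), the arcs can be drawn disjointly. They project to a labeled compact $1$-manifold $\Gamma_\tau$ in $D\setminus\Delta$, which we call the {\it wall chart} of $\tau$. Along a lift of a component of $\Gamma_\tau$, the wall is constant.

The marks on $\partial D$ do not depend on $\tau$, and are given by Lemma~\ref{lem:word} applied to the $F_i$. Before erasing, each side has one mark of each label. The labels increase along the odd sides and decrease along the even sides. More precisely, put
\begin{equation}\label{eq:frame}
b_{i,1}=\left\{\begin{array}{ll}\Phi_{i-1}&\mbox{($i$ odd)}\\ \Phi_ix^{-1}&\mbox{($i$ even)}\end{array}\right.
\qquad\mbox{and}\qquad b_{i,k+1}=b_{i,k}\,u_k\,\ell_i .
\end{equation}
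If $j$ has level $k$, the wall with label $j$ on the $i$-th side of the base lift is
\begin{equation}\label{eq:marks}
Y_{i,j}=b_{i,k}\,\eta_{(k-1)M+1}^L\cdots\eta_{j-1}^L\,A_j .
\end{equation}

For a good label $j$, the chart $\Gamma_\tau$ contains three disjoint arcs with label $j$, and possibly some closed curves, which we ignore. The arcs pair off the six sides. We write $ii'$ for an arc joining the $i$-th and $i'$-th sides. There are five possible {\it patterns}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$P$ & $P'$ & $P''$ & $S_+$ & $S_-$\\ \hline
$14,\,23,\,56$ & $36,\,12,\,45$ & $25,\,34,\,16$ & $12,\,34,\,56$ & $23,\,45,\,16$\\ \hline
\end{tabular}
\end{center}

Let $\alpha$ be an oriented arc in $D\setminus\Delta$ with both ends on the boundary path from $v_0$ to $v_6$. Let $\gamma_\alpha$ be the loop that follows this path from $v_0$ to the initial point of $\alpha$, runs along $\alpha$, and follows the path backward to $v_0$. Put $\mu(\alpha)=\rho(\gamma_\alpha)$. The lift of $\alpha$ that starts on the base lift ends on its translate by $\gamma_\alpha$. Hence an arc $\alpha$ of $\Gamma_\tau$ with label $j$, going from the $i$-th side to the $i'$-th side, satisfies
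\begin{equation}\label{eq:hol}
\mu(\alpha)\,Y_{i',j}=Y_{i,j}.
\end{equation}

We shall use wall charts to prove the following.

\begin{theorem}\label{thm:chart}
Let $V$ and $V'$ be systems with $[V]=[V']=1$. If $WV\sim W'V'$, then $|WV|\geq 4(q-2)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:chart}}

Put $N=|WV|$. We may assume that $N<4q$. By hypothesis, one fibration over $D$ has both $WV$ and $W'V'$ as Hurwitz systems. All decorated triangulations below belong to this fibration. Let $p(\tau)$ be the number of good labels of $\tau$ with pattern $P$.

\begin{lemma}\label{lem:ends}
There are decorated triangulations $\tau_0$ and $\tau_1$, without an extra vertex, such that $p(\tau_0)>0$ and $p(\tau_1)=0$.
\end{lemma}

{\it Proof.} Let $(t_1,\dots,t_N)$ be a Hurwitz system. A block of consecutive critical values, numbered $r+1,\dots,r'$, is cut off from the others by a simple arc $e$ with
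$$\mu(e)=(t_1\cdots t_r)(t_1\cdots t_{r'})^{-1}.$$
Disjoint blocks give disjoint arcs, whose ends appear on $\partial D$ in the order of the blocks. We may slide the ends along the boundary path, keeping their order.

Apply this to $WV$, with the first block of (\ref{eq:W}) and with the third block followed by $V$. We obtain disjoint arcs from $v_1$ to $v_3$ and from $v_4$ to $v_6$. Their values of $\mu$ are $\Phi_1\Phi_3^{-1}$ and $\Phi_4\Phi_6^{-1}$. Extend them to a triangulation $\tau_0$.

If $e$ goes from $v_i$ to $v_{i+2}$ and $\mu(e)=\Phi_i\Phi_{i+2}^{-1}$, then both ends of its lift at $\tilde v_i$ carry $\Phi_io$. So $e$ has no marks, and the chart does not cross it. Therefore every good label of $\tau_0$ has arcs $23$ and $56$, and has pattern $P$. Since $R>\beta$, we have $p(\tau_0)>0$.

For $W'V'$, use the first two blocks of (\ref{eq:Wp}). They give arcs from $v_0$ to $v_2$ and from $v_3$ to $v_5$, with values $\Phi_0\Phi_2^{-1}$ and $\Phi_3\Phi_5^{-1}$. In a triangulation $\tau_1$ containing these arcs, every good label has pattern $P'$. \qed

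\begin{lemma}\label{lem:middle}
There is a decorated triangulation $\tau$ with $0<p(\tau)\leq\beta+16$.
\end{lemma}

{\it Proof.} It suffices to join $\tau_0$ to $\tau_1$ by a sequence of decorated triangulations in which $p$ changes by at most $\beta+16$ at each step. The last member with $p>0$ is then the required one.

The triangulations $\tau_0$ and $\tau_1$ are related by flips of diagonals of quadrilaterals \cite{Hat}. A flip may change many patterns, so we divide it into smaller steps. Let a lift of the quadrilateral have corners carrying $a,b,c,d$ in cyclic order, and suppose that the diagonal $ac$ is replaced by $bd$. Remove the diagonal, put an extra vertex in the center, and join it to the four corners. Let $\tau(e)$ be the decorated triangulation in which the center of our lift carries the vertex $e$ of ${\cal C}$.

When $e=a$, the four new edges carry $\emptyset$, $w(a,b)$, $w(a,c)$ and $w(a,d)$. So $\tau(a)$ has the same good labels and patterns as the triangulation before the flip. Likewise $\tau(b)$ has those of the triangulation after the flip.

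Move $e$ from $a$ to $b$ along an edge path in ${\cal C}$. If $e$ and $e'$ are adjacent, then $w(e,e')=\emptyset$. By Lemma~\ref{lem:tripod}~(2), for each corner $v$ the symmetric difference of $w(v,e)$ and $w(v,e')$ has at most four walls. So, with at most $16$ exceptions, a label has the same walls on every lifted edge of $\tau(e)$ and of $\tau(e')$. If such a label is good for both, then it has the same pattern in both, because arcs join the marks of equal walls. Hence $|p(\tau(e))-p(\tau(e'))|\leq\beta+16$. \qed

\vspace{0.3cm}

Fix $\tau$ as in Lemma~\ref{lem:middle}. Its chart contains an arc $14$, which would cross any arc $25$ or $36$. So the patterns $P'$ and $P''$ do not occur. It follows that all but at most $2\beta+16$ labels are good and have pattern $S_+$ or $S_-$.

Suppose that $j$ has pattern $S_+$ and $j'$ has pattern $S_-$. The arc $12$ with label $j$ is disjoint from the arc $23$ with label $j'$, and the labels decrease along the second side. So $j'<j$. Thus
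\begin{equation}\label{eq:mono}
\mbox{every label with pattern $S_-$ is less than every label with pattern $S_+$.}
\end{equation}

\begin{lemma}\label{lem:exact}
Each level $k$ contains a good label $j_k$, with pattern $S_+$ or $S_-$, such that each arc $\alpha$ with label $j_k$, going from the $i$-th side to the $i'$-th side, satisfies
$$\mu(\alpha)=b_{i,k}\,b_{i',k}^{-1}.$$
\end{lemma}

{\it Proof.} Consider the $M-1$ pairs $(j,j+1)$ of labels of level $k$. Discard those that contain a bad label or a label with pattern $P$. There are at most $2(2\beta+16)$ of them. By (\ref{eq:mono}), at most one remaining pair has two different patterns, and we discard it too.

For each remaining pair, the arcs with labels $j$ and $j+1$ bound three strips in $D$. The strips of different pairs have disjoint interiors. Discard the pairs for which some strip contains a critical value. There are at most $N$ of them. Since
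$$2(2\beta+16)+1+N=57N+201<300q-1=M-1,$$
some pair $(j,j+1)$ survives. Put $j_k=j$.

Let $\alpha$ and $\alpha'$ be the arcs bounding one of its strips, going from the $i$-th side to the $i'$-th side. The strip contains no critical value, so $\mu(\alpha)=\mu(\alpha')$. By (\ref{eq:hol}), this element takes $Y_{i',j}$ to $Y_{i,j}$ and $Y_{i',j+1}$ to $Y_{i,j+1}$. By (\ref{eq:marks}), so does $b_{i,k}b_{i',k}^{-1}$. The two elements are equal by (\ref{eq:rigid}). \qed

\vspace{0.3cm}

{\it Proof of Theorem~\ref{thm:chart}.} Cut $D$ along the arcs with labels $j_1,\dots,j_q$. By (\ref{eq:mono}), the labels $j_k$ and $j_{k+1}$ have the same pattern for at least $q-2$ values of $k$.

Take such a $k$ and a pair $ii'$ in this pattern. The corresponding arcs $\alpha_k$ and $\alpha_{k+1}$, together with two segments of $\partial D$, bound one of the pieces into which $D$ is cut. Different choices of $k$ and $ii'$ give different pieces. By Lemma~\ref{lem:exact} and (\ref{eq:frame}), the monodromy along the boundary of this piece is, up to conjugation and inversion,
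$$\mu(\alpha_{k+1})\,\mu(\alpha_k)^{-1}=(b_{i,k}u_k)\;\ell_i\ell_{i'}^{-1}\;(b_{i,k}u_k)^{-1}.$$
The elements $\ell_i\ell_{i'}^{-1}$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
pattern & \multicolumn{3}{c|}{$S_+$} & \multicolumn{3}{c|}{$S_-$}\\ \hline
$ii'$ & $12$ & $34$ & $56$ & $23$ & $45$ & $16$\\ \hline
$\ell_i\ell_{i'}^{-1}$ & $y$ & $y^{-1}x$ & $y$ & $y^{-1}x^{-1}y$ & $x^{-1}$ & $x^{-1}y$\\ \hline
\end{tabular}
\end{center}

None of them is trivial in $G$, so each piece contains a critical value. The elements $y^{-1}x$ and $x^{-1}y$ have the eigenvalue $(3+\sqrt5)/2$ on $H_1(\Sigma;\mathbb{R})$, while Dehn twists are unipotent and $Z$ acts by $\pm1$. So neither is a positive or negative twist in $G$, and the corresponding pieces contain at least two critical values.

For either pattern, the three pieces belonging to $k$ therefore contain at least four critical values. Hence $N\geq 4(q-2)$. \qed

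\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}}

We first dispose of simultaneous conjugation.

\begin{lemma}\label{lem:cent}
The centralizer of $\varphi$ in $G$ is $\langle\varphi\rangle$.
\end{lemma}

{\it Proof.} Lemma~\ref{lem:word} applies to all positive powers of $\varphi=F_1\cdots F_6$. So the union ${\cal S}$ of the sets $w(\varphi^{-m}o,\varphi^mo)$, $m\geq1$, is a sequence $(Y_s)_{s\in\mathbb{Z}}$ of distinct walls with $\varphi Y_s=Y_{s+6R}$. Its labels repeat the sequence $1,\dots,R,R,\dots,1$.

Let $z$ commute with $\varphi$, and fix $s$. By (P3), for large $m$ we have
$$d_{Y_s}(\varphi^{\pm m}o,\varphi^{\pm m}zo)=d_{\varphi^{\mp m}Y_s}(o,zo)\leq\theta .$$
Also $d_{Y_s}(\varphi^{-m}o,\varphi^mo)>K+2\theta$. Hence $Y_s\in w(z\varphi^{-m}o,z\varphi^mo)\subset z{\cal S}$. The same argument applies to $z^{-1}$, so $z{\cal S}={\cal S}$.

By Lemma~\ref{lem:order}~(1), $d_{Y_s}(Y_r,Y_t)>\theta$ if and only if $s$ lies between $r$ and $t$. So $z$ permutes the indices preserving betweenness. As it commutes with $\varphi$, it is a translation. As it preserves labels, it translates by a multiple of $2R$.

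After multiplying $z$ by a power of $\varphi$, we thus have $zY_{1,j}=Y_{i,j}$ for all $j$, for some $i\in\{1,3,5\}$. By (\ref{eq:marks}) and (\ref{eq:rigid}), $z=b_{i,k}b_{1,k}^{-1}$ for every $k$. Comparing $k=1$ with $k=2$, we get $\ell_i=\ell_1$. Hence $i=1$ and $z=1$. \qed

\vspace{0.3cm}

{\it Proof of Theorem~\ref{thm:main}.} (1) Let $WV$ and $W'V'$ be Hurwitz systems of $f\#h$ and $f'\#h'$. Then $WV$ is equivalent to the conjugate of $W'V'$ by some $z\in MC$. Both systems have product $\varphi$, so $z$ commutes with $\varphi$. By Lemma~\ref{lem:cent}, $z\in\langle\varphi\rangle Z$. Conjugation by such an element is realized by Hurwitz moves, so $WV\sim W'V'$. Theorem~\ref{thm:chart} gives
$$n+|V|\geq 4(q-2)=2n-16 .$$

(2) The identities used in Definition~\ref{def:pair} hold in the free group on the symbols $x,y,u_1,\dots,u_q$, and we first work in this group. Let $W^{-1}$ be the sequence of the inverses of the entries of $W$, in reverse order. Then $W^{-1}W'$ consists of $2n$ conjugates of $x^{\pm1}$ or $y^{\pm1}$, and its product is $1$.

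Represent it by a map from a disk with $2n$ holes to a bouquet of circles. We take the map to be constant on the outer boundary, and to wind the boundary of each hole once around the circle $x$ or $y$. Take a regular value on each of these two circles, away from the base point. Their preimage contains $n$ disjoint arcs, which join the holes in pairs of opposite signs. The boundary of a neighborhood of such an arc and its two holes has trivial monodromy. Hence $W^{-1}W'\sim\Pi$, where $\Pi$ is a concatenation of $n$ pairs of mutually inverse entries. Clearly $WW^{-1}\sim\Pi'$ for another concatenation $\Pi'$ of this kind. So, in $MC$,
$$W\Pi\sim WW^{-1}W'\sim\Pi'W' .$$

Let $U$ be a Hurwitz system of $h$. Replace each of the $n$ negative entries $t^{-1}$ of $W\Pi$ by a complement of $t$, and carry out the same Hurwitz moves, treating each complement as a block. A conjugate of a complement of $t$ is a complement of the corresponding conjugate of $t$. So at both ends every pair has become a system equivalent to $U$, by Lemma~\ref{lem:full}. We obtain $WU^n\sim U^nW'\sim W'U^n$. \qed

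\vspace{0.3cm}

{\it Proof of Corollary~\ref{cor:growth}.} The fibrations $h_1$ and $h_2$ have $12$ and $20$ singular fibers. So the lower bounds follow from Theorem~\ref{thm:main}~(1).

For the upper bounds, let $T=(t_1,\dots,t_n)$ and $T'$ be systems of $n$ positive non-separating twists with $[T]=[T']$. Let $U$ be the given Hurwitz system of $h_g$. Let $C_i$ be a complement of $t_i$, and put $C=C_n\cdots C_1$. Then $TC\sim U^n$. The system $CT'$ has product $1$ and $n|U|$ entries, all positive and non-separating. Its entries generate $MC$, because each standard generator occurs more than once in $U$.

If $g=1$, the theorem of Moishezon and Livn\'e \cite{Moi} says that a chiral fibration over $S^2$ is determined by its number of singular fibers. If $g=2$, the theorem of Siebert and Tian \cite{ST} says that a chiral irreducible fibration over $S^2$ with transitive monodromy is a fiber-sum of copies of $f_0$ and $f_1$. Here $f_0$ and $f_1$ have $20$ and $30$ singular fibers, and $3f_0\cong 2f_1$; see \cite[Section 6]{Kam}. So such a fibration is also determined by its number of singular fibers.

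In both cases $CT'\sim U^n$, where Lemma~\ref{lem:full} absorbs the conjugation. Therefore $TU^n\sim TCT'\sim U^nT'\sim T'U^n$. \qed

\section{Concluding remark}

The lower bound also holds for fibers of positive genus with boundary. The identities (\ref{eq:W}) and (\ref{eq:Wp}) are formal, so lifts of $x$, $y$ and the $u_k$ give two positive allowable factorizations of one mapping class. These describe two Stein fillings of the same contact $3$-manifold. Suppose that they become equivalent after factorizations of boundary multi-twists are appended. Cap off the boundary and delete the entries that become trivial. Then Theorem~\ref{thm:main}~(1) shows that at least $n-16$ twists were appended.

The proof applies to the braid group $B_d$ with $d\geq 3$ as well. Take for $G$ the quotient of $B_d$ by its center, for ${\cal C}$ the curve graph of the punctured disk (the Farey graph if $d=3$), and for $x$ and $y$ the first two standard generators. A half twist fixes the loop surrounding its arc. The exponent sum modulo $d(d-1)$ shows that $y^{-1}x$ is not a half twist in $G$, and it is not central. We obtain two quasipositive factorizations of one braid, of length $n$, which cannot be made equivalent by adding fewer than $n-16$ positive or negative half twists with central product. In the language of charts for braided surfaces, the number of free edges needed is not bounded in terms of the degree.

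The question over $S^2$ remains open for $g\geq 2$. Our argument relies on the arcs of the wall chart ending on $\partial D$, where their marks cannot change. Some new input is needed in the closed case, since our theorem holds in genus one, where chiral fibrations over $S^2$ need no stabilization at all.

\end{document}
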